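# Rigidity on the moment curve: a converse, hypergraphs, and two counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crespo Ruiz and Santos proved that the hyperconnectivity, bar-and-joint and cofactor matroids of graphs coincide on the moment curve. We extend this to $k$-uniform hypergraphs and prove a converse. We answer their question whether the moment curve is generic for hyperconnectivity: it is not, in any dimension $d\ge3$. For $k,d\ge3$ we show that the three generic matroids are pairwise incomparable. This disproves the conjectured inequality $\beta_{ij}(I_{\Delta^s})\le\beta_{ij}(I_{\Delta^e})$ between symmetric and exterior algebraic shifting.

## 1. Introduction

Fix $k,d\ge2$ and an ordered set $V$ of $n\ge d+k$ vertices. A *configuration* in $E=\mathbb R^m$ is a family $a=(a_v)_{v\in V}$ of vectors. **All configurations are in general position:** any $m$ of the vectors are independent. A configuration is *generic* if its coordinates are algebraically independent over $\mathbb Q$.

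We consider three types of data.

| type | $E$ | $W$ | $w(x_1,\dots,x_k)\in W$ |
|---|---|---|---|
| H | $\mathbb R^d$ | $\mathrm{Sym}^kE$ | $x_1\cdots x_k$ |
| R | $\mathbb R^{d+k-1}$ | $\Lambda^kE$ | $x_1\wedge\dots\wedge x_k$ |
| C | $\mathbb R^{k+1}$ | $\mathrm{Sym}^{d-1}(\Lambda^kE)$ | $(x_1\wedge\dots\wedge x_k)^{d-1}$ |

For $\sigma=\{v_1<\dots<v_k\}$ put $w_\sigma=w(a_{v_1},\dots,a_{v_k})$, and let $\partial\sigma$ be its simplicial boundary. The vectors $\partial\sigma\otimes w_\sigma$ represent a matroid on $\binom Vk$. According to the type, we call it $\mathcal H_{d,k}(a)$, $\mathcal R_{d,k}(a)$ or $\mathcal C_{d,k}(a)$. For generic $a$ we write $n$ in place of $a$.

For $k=2$ these are the $d$-dimensional hyperconnectivity matroid [Ka85], the bar-and-joint matroid, and the $C^{d-2}_{d-1}$-cofactor matroid [Wh]. To recover the usual matrices, divide the block of vertex $i$ by $a_i$ in type H. In types R and C, write $a_i=(1,p_i)$ and replace $a_i\wedge a_j$ by $p_j-p_i$. These operations are injective on each block. For larger $k$, type R is a form of skeletal rigidity [TWW], and types R and H underlie symmetric and exterior shifting [Ka02].

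Let $\gamma_m(t)=(1,t,\dots,t^{m-1})$. A *rational normal curve* is a projective transform of the closure of this moment curve. Our matroids are invariant under linear isomorphisms and under rescaling individual vectors. So finitely many points on a rational normal curve may always be taken to be of the form $\gamma_m(t_v)$.

### Previous results

Crespo Ruiz and Santos [CS, Theorem 1.1] proved that for $k=2$ the three matroids coincide when $a_v=\gamma_{\dim E}(t_v)$. Write $\mathcal P_d(n)$ for the common matroid when the $t_v$ are generic. They proved $\mathcal P_2(n)=\mathcal H_{2,2}(n)$ and asked whether $\mathcal P_d(n)=\mathcal H_{d,2}(n)$ for all $d$. This equality is conjectured in [Cr, Remark 3.9]. To my knowledge it was open for every $d\ge3$.

Converse statements are known for $d=2$. A plane framework $K_{3,3}$ in general position is dependent exactly when its vertices lie on a conic [BR]. Tyomkyn [Ty] showed that a representable abstract 2-rigidity matroid in which every $K_{3,3}$ is a circuit has a hyperconnectivity representation.

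For generic graphs, the Kalai–Whiteley conjecture (see [CS]) asserts $\mathcal H_{d,2}(n)\le\mathcal R_{d,2}(n)\le\mathcal C_{d,2}(n)$, where $\le$ compares rank functions. The cofactor matroid is known to be the freest of the three for $d\le3$ [CJT].

For simplicial complexes there is a related conjecture, going back to Aramova, Herzog and Hibi and stated in the introduction of [MH]:
$$\beta_{ij}(I_\Delta)\le\beta_{ij}(I_{\Delta^s})\le\beta_{ij}(I_{\Delta^e})\le\beta_{ij}(I_{\Delta^c}).$$
Here $\Delta^s,\Delta^e,\Delta^c$ are the symmetric, exterior and combinatorial shiftings, in characteristic zero. The first inequality is proved in [AHH00] and the third in [MH]. To my knowledge the middle one was open.

### New results

**Theorem A (coincidence and its converse).**

1. For all $k,d\ge2$ and distinct reals $t_v$, the three matroids of the configurations $a_v=\gamma_{\dim E}(t_v)$ coincide.
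2. Let $d\ge3$ and $n\ge8kd$. Suppose two configurations of different types have the same matroid. If $k=2$, assume that one of the types is H. Then both configurations lie on rational normal curves.

Thus, in this range, a hyperconnectivity matroid is a bar-and-joint matroid if and only if it is a cofactor matroid, if and only if its points lie on a rational normal curve. The exception for $k=2$ cannot be removed if Whiteley's conjecture $\mathcal R_{3,2}(n)=\mathcal C_{3,2}(n)$ holds.

**Theorem B (the moment curve is not generic).** Let $d\ge3$.

1. $\mathcal P_d(n)\ne\mathcal H_{d,2}(n)$ for all $n\ge d+22$. For $d=3$, a bipartite graph with 25 vertices and 66 edges is independent in the latter and dependent in the former.
2. For every $e\ge1$ there is $n_1(d,e)$ with the following property. If $n\ge n_1$ and a nonzero form of degree $e$ vanishes on all the $a_v$, then $\mathcal H_{d,2}(a)\ne\mathcal H_{d,2}(n)$.

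**Theorem C (incomparability).** Let $k,d\ge3$ and $n\ge8kd$. For each of $\mathcal H_{d,k}(n)$, $\mathcal R_{d,k}(n)$, $\mathcal C_{d,k}(n)$, some hypergraph has smaller rank in that matroid than in each of the other two.

**Theorem D (shifting).** There is a 2-dimensional simplicial complex $\Delta$ on 28 vertices with
$$\beta_{23,26}(I_{\Delta^s})>0=\beta_{23,26}(I_{\Delta^e}).$$

Theorem A(1) follows quickly from classical identities. The other statements come from constructions that make the matroids compute sums and intersections of subspaces, and hence detect incidence theorems such as Pascal's. We do not settle the Kalai–Whiteley conjecture for graphs. Theorem C shows that its analogue fails for every $k\ge3$.

## 2. Basic properties

Put $M=W^*$. In all three types, $\dim M=\binom{d+k-1}{k}$.

**Proof of Theorem A(1).** This is the Wronskian isomorphism together with Hermite reciprocity. Let $\mathcal S$ be the space of symmetric polynomials in $t_1,\dots,t_k$ of degree less than $d$ in each variable, and let $D=\prod_{i<j}(t_j-t_i)$. Consider the functions
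$$\langle f,w(\gamma(t_1),\dots,\gamma(t_k))\rangle,\qquad f\in M.$$

In type H they form $\mathcal S$. In type R they are the alternating polynomials of degree at most $d+k-2$ in each variable, so they form $D\mathcal S$.

In type C, the coordinates of $\gamma(t_1)\wedge\dots\wedge\gamma(t_k)$ are $\pm De_0,\dots,\pm De_k$, where the $e_j$ are the elementary symmetric polynomials. The forms of degree $d-1$ in $e_0=1,e_1,\dots,e_k$ are exactly $\mathcal S$. So the functions form $D^{d-1}\mathcal S$.

Hence the three families $(w_\sigma)$ agree up to a linear isomorphism and nonzero scalars. So do the families $(\partial\sigma\otimes w_\sigma)$. ∎

A *stress* is a linear dependence among the vectors $\partial\sigma\otimes w_\sigma$. A *strain* is the list of values of a linear functional on them. Explicitly, a strain is a function
$$s(\sigma)=\langle\delta\mu(\sigma),w_\sigma\rangle,$$
where $\mu$ is an alternating $M$-valued function on $(k-1)$-tuples of vertices and $\delta$ is the simplicial coboundary. The strains vanishing on a hypergraph $X$ form a space of dimension $\operatorname{rank}\binom Vk-\operatorname{rank}X$.

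For $T\subseteq V$ define
$$M(T)=\{f\in M:\ \langle f,w(a_v,x_2,\dots,x_k)\rangle=0\text{ for all }v\in T,\ x_i\in E\}.$$
Identify $M$ with $\mathrm{Sym}^kE^*$, $\Lambda^{d-1}E$ and $\mathrm{Sym}^{d-1}E$ in the three types. Let $a_T^\perp\subseteq E^*$ be the annihilator of the $a_v$, $v\in T$. For $|T|\le d-1$,
$$
M(T)=\begin{cases}
\mathrm{Sym}^k(a_T^\perp)&\text{(H)},\\
(\bigwedge_{v\in T}a_v)\wedge\Lambda^{d-1-|T|}E&\text{(R)},\\
(\prod_{v\in T}a_v)\cdot\mathrm{Sym}^{d-1-|T|}E&\text{(C)}.
\end{cases}\tag{1}
$$
In every type this has dimension $\binom{d-|T|+k-1}{k}$.

A *transversal* of disjoint sets consists of one vertex from each of them.

**Lemma 1.** The following hold in all three types.

1. For a $(k-1)$-set $\tau$, the span $W_\tau$ of the vectors $w((a_v)_{v\in\tau},x)$, $x\in E$, has dimension $d$. Any $d$ of the vectors $w_{\tau\cup v}$, $v\notin\tau$, form a basis of it.
2. The $k$-subsets of any $(d+k)$-set $U$ support a stress with no zero coefficient.
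3. The matroid has rank $\binom nk-\binom{n-d}k$.
4. Let $A_1,\dots,A_k\subseteq V$ be disjoint, with $|A_i|\ge d$ for $i\ge2$. Suppose $f\in M$ vanishes on $w_\sigma$ for all their transversals $\sigma$. Then $f\in M(A_1)$. If also $|A_1|\ge d$, then $f=0$.

*Proof.* (1) Let $\bar E$ be $E$ modulo the vectors of $\tau$. In the three types, $W_\tau$ is isomorphic to $E$, $\bar E$ and $\mathrm{Sym}^{d-1}\bar E$. The vector $w_{\tau\cup v}$ corresponds, up to sign, to $a_v$, $\bar a_v$ and $\bar a_v^{\,d-1}$. In the last case $\dim\bar E=2$. The claim follows from general position and the Vandermonde determinant.

(2) We need an alternating function $y$ on ordered $k$-subsets of $U$ such that $y(\sigma)$ is a nonzero multiple of $w_\sigma$ and $\sum_{v\in U\setminus\tau}y(\tau,v)=0$ for all $\tau$.

- In type H take $y(\sigma)=\operatorname{sgn}(\sigma,U\setminus\sigma)\det(a_{U\setminus\sigma})\prod_{v\in\sigma}a_v$ and use Cramer's rule.
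- In type R take $y(\sigma)=\bigwedge_{v\in\sigma}\lambda_va_v$, where $\sum_{v\in U}\lambda_va_v=0$ is the dependence on $U$.
- In type C take $y(\sigma)=(\bigwedge_{v\in\sigma}a_v)^{d-1}/\prod_{u\in U\setminus\sigma}\det(a_\sigma,a_u)$. Use Lagrange's identity $\sum_vb_v^{d-1}/\prod_{u\ne v}\det(b_v,b_u)=0$, valid for $d+1$ pairwise independent vectors in a plane.

(3) Let $F$ consist of the first $d$ vertices. By (2), the $k$-sets meeting $F$ span the matroid. Suppose they support a nonzero stress. Choose $\sigma$ in its support so that $\tau=\sigma\setminus\min\sigma$ has the largest sum of positions in $V$. If $\tau\cup v$ is in the support, maximality forces $v=\min(\tau\cup v)$, so $v\in F$. The component of the stress at $\tau$ is then a dependence among at most $d$ vectors $w_{\tau\cup v}$, contradicting (1).

(4) Choose $x_1,\dots,x_k$ so that the enlarged configuration is in general position. By (1), the vanishing persists when we replace the vertex from $A_k$ by $x_k$, then the vertex from $A_{k-1}$ by $x_{k-1}$, and so on. We continue down to $A_2$, or down to $A_1$ if $|A_1|\ge d$. Such choices of the $x_i$ are dense, and the values of $w$ span $W$. ∎

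## 3. Terms and conics

A *term* is an expression built with the binary operations $+$ and $\cap$, whose leaves are subsets $T$ of a vertex set $O$. Suppose each leaf $T$ is interpreted as a subspace $N(T)$ of a fixed vector space. Then each term $t$ has a value $\operatorname{val}t$.

Define a vector space $\operatorname{Sol}t$, with an *output map* onto $\operatorname{val}t$, recursively.

- $\operatorname{Sol}T=N(T)$, and the output map is the identity.
- $\operatorname{Sol}(t'+t'')=\operatorname{Sol}t'\oplus\operatorname{Sol}t''$, and the output is the sum of the two outputs.
- $\operatorname{Sol}(t'\cap t'')$ consists of the pairs with equal outputs, and the output is the common value.

By induction,
$$\dim\operatorname{Sol}t=\sum_{\text{leaves }T}\dim N(T)-\sum_{\text{subterms }t'\cap t''}\dim(\operatorname{val}t'+\operatorname{val}t'').\tag{2}$$

We use Pascal's theorem and its converse. Let $b_1,\dots,b_6$ be points of the projective plane, no three collinear, with indices taken modulo 6. For $i=1,2,3$, let $P_i$ be the intersection of the sides $b_ib_{i+1}$ and $b_{i+3}b_{i+4}$. These three *Pascal points* are distinct. They are collinear if and only if the $b_i$ lie on a conic.

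For a configuration in $\mathbb R^m$, choose $m-3$ vertices as a centre and six further vertices. The corresponding *conic condition* says that the projections of the six points from the centre lie on a conic. The next lemma is classical.

**Lemma 2.** A configuration of at least $m+3$ vectors in $\mathbb R^m$, $m\ge3$, lies on a rational normal curve if and only if it satisfies all conic conditions.

*Proof.* The projection of a rational normal curve from $m-3$ of its points is a conic.

Conversely, take $m$ of the vectors as a basis. The others have nonzero coordinates $x_{vj}$. Use $m-3$ basis vectors as the centre, and use the remaining three together with three non-basis vectors as the six points. These conic conditions say that all $3\times3$ minors of $(1/x_{vj})$ vanish. No $2\times2$ minor vanishes, by general position.

Hence $1/x_{vj}=\lambda_j(b_v)$ for vectors $b_v\in\mathbb R^2$ and pairwise independent linear forms $\lambda_j$. All the points, including the basis points, lie on the rational normal curve $b\mapsto(\prod_{i\ne j}\lambda_i(b))_{j=1}^m$. ∎

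## 4. Graphs

In this section $k=2$. In type H, a *motion* of a graph $G$ is a family of $m_v\in E^*$ with $m_u(a_v)=m_v(a_u)$ for every edge $uv$. The motions form the kernel of the hyperconnectivity matrix, so they have dimension $d|V(G)|-\operatorname{rank}G$.

**Proposition 3.** Let $|O|\ge d$ and let $t$ be a term on $O$. Interpret each leaf $T$ as $a_T^\perp$. There is a bipartite graph $G_t$ with $O\subseteq V(G_t)$ such that, for every configuration of type H,
$$\operatorname{rank}G_t=d|V(G_t)|-d^2-\dim\operatorname{Sol}t.$$

*Proof.* Put $O$ on the right. Put a set $Z$ of $d$ new vertices on the left, and join $Z$ completely to $O$. Add a left vertex, the *root*, and attach $t$ to it by the following rules.

- To attach a leaf $T$ to $x$, join $x$ to all of $T$.
- To attach $t'\cap t''$ to $x$, attach both $t'$ and $t''$ to $x$.
- To attach $t'+t''$ to $x$, add left vertices $x',x''$ and attach $t',t''$ to them. Let $S$ consist of $x,x',x''$ and $d-2$ vertices of $Z$. Add $d$ new right vertices, each joined to all of $S$.

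Every bilinear form $\beta$ on $E$ gives a motion, with $m_l=\beta(a_l,\cdot)$ on the left and $m_r=\beta(\cdot,a_r)$ on the right. The vectors of $Z$ are a basis. So every motion is uniquely the sum of one of these and a motion vanishing on $Z$. It suffices to identify the motions vanishing on $Z$ with $\operatorname{Sol}t$.

Such a motion also vanishes on $O$. A leaf $T$ attached to $x$ therefore imposes exactly $m_x\in a_T^\perp$.

For a sum, let $\sum_{l\in S}c_la_l=0$ be the dependence on $S$. All the $c_l$ are nonzero. For a new right vertex $y$, the equations $m_y(a_l)=m_l(a_y)$, $l\in S$, are solvable for $m_y$ exactly when $\sum_lc_lm_l(a_y)=0$. The solution is then unique. The $d$ new vectors $a_y$ are a basis, so together they impose exactly
$$c_xm_x+c_{x'}m_{x'}+c_{x''}m_{x''}=0.$$
Rescale the solutions below $x'$ and $x''$ by $-c_{x'}/c_x$ and $-c_{x''}/c_x$. The equation becomes the rule for a sum. By induction we obtain $\operatorname{Sol}t$, with output $m_{\rm root}$. ∎

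Take $d=3$, $O=\{1,\dots,6\}$ and
$$t=(N_1\cap N_2)\cap N_3,\qquad N_i=\{i,i+1\}+\{i+3,i+4\}.\tag{3}$$
Call $G_t$ the *Pascal graph*. It has $3+6+7+9=25$ vertices and $18+12+36=66$ edges.

Each sum $N_i$ is direct, and its value is the space of linear forms vanishing at $P_i$. So $\operatorname{Sol}t$ is the space of linear forms vanishing at all three Pascal points. The rank is $66-\dim\operatorname{Sol}t$. Therefore **the Pascal graph is dependent in $\mathcal H_{3,2}(a)$ exactly when $a_1,\dots,a_6$ lie on a conic.**

We pass to higher dimensions by coning, as in [Ka85, Wh, BT]. We include a proof because our configurations need not be generic.

**Lemma 4.** Let $d\ge3$, and let $G$ be a graph on $V\setminus c$. In each type, the cone over $G$ with apex $c$ is dependent in dimension $d$ if and only if $G$ is dependent in dimension $d-1$. Here the configuration is projected from $a_c$ in types H and R, and is unchanged in type C.

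*Proof.* By (1), applied to $M(\{c\})=(W/W_c)^*$, the images of the $w_{ij}$ in $W/W_c$ are the vectors of the $(d-1)$-dimensional theory, up to nonzero scalars. So a nonzero stress of the cone restricts to a stress of $G$ in that theory. The restriction is nonzero because a star is independent.

Conversely, use the coefficients of a $(d-1)$-dimensional stress of $G$ in dimension $d$. The error at a vertex $i$ lies in $W_i\cap W_c$. The image of $W_i$ in $W/W_c$ has dimension $d-1$, so this intersection is $\mathbb Rw_{ic}$. Cancel the error using the edge $ic$. The error at $c$ then vanishes too, since the coefficients of a boundary sum to zero. ∎

**Proof of Theorem B(1).** The $(d-3)$-fold cone over the Pascal graph has $d+22$ vertices. By Lemma 4, it is dependent in $\mathcal H_{d,2}(a)$ exactly when the conic condition holds for its apices and $O$. This condition holds on the moment curve and fails generically. ∎

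**Proof of Theorem A(2) for $k=2$.** Suppose $\mathcal H_{d,2}(a)$ is also the matroid of a configuration $b$ of type R or C.

For $d=2$, the graph $K_{3,3}$ is dependent in types R and C exactly when its points lie on a conic [BR]. It is always dependent in type H, by Theorem A(1), because the projective line is itself a rational normal curve.

By Lemma 4, every $(d-2)$-fold cone over $K_{3,3}$ is dependent for $a$, hence for $b$. By Lemma 4 again, $b$ satisfies all conic conditions. So $b$ lies on a rational normal curve.

By Theorem A(1), the common matroid is now the hyperconnectivity matroid of points on the moment curve. Thus every $(d-3)$-fold cone over the Pascal graph is dependent in it. Hence $a$ satisfies all conic conditions, and Lemma 2 applies. ∎

**Proof of Theorem B(2).** Joining the root of $G_t$ to $d$ vertices of $O$ forces the output to be zero. This raises the rank by exactly $\dim\operatorname{val}t$. Taking annihilators, we see that for $n$ large the matroid determines the dimension of any fixed expression in the lines $\langle a_v\rangle$ formed with $+$ and $\cap$.

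We now apply von Staudt's constructions. Normalize the first $d+1$ vectors to $\mathbf e_1,\dots,\mathbf e_d,\sum\mathbf e_i$. Normalize the next $\binom{d+e-1}{e}$ vectors to $(1,x_{v2},\dots,x_{vd})$. Let $\Phi(x)$ be the determinant of the monomials of degree $e$ evaluated at the latter vectors. It is a nonzero integer polynomial, and it vanishes under our hypothesis.

Write $[x]_{ij}=\langle\mathbf e_i-x\mathbf e_j\rangle$ and $E_{ij}=\langle\mathbf e_i\rangle+\langle\mathbf e_j\rangle$. The expression $(\langle a_v\rangle+\sum_{l\ne i,j}\langle\mathbf e_l\rangle)\cap E_{ij}$ produces all $[-1]_{ij}$ and all $[-x_{vj}]_{1j}$. For all real $x,y$ and distinct $i,j,l$,
$$[xy]_{il}=([x]_{ij}+[y]_{jl})\cap E_{il},$$
$$[x+y]_{12}=\Big(\big(([x]_{12}+\langle\mathbf e_3\rangle)\cap([y]_{13}+\langle\mathbf e_2\rangle)\big)+[1]_{23}\Big)\cap E_{12}.$$
Multiplication by $1=(-1)^2$ moves a value between pairs of indices. So one fixed expression has value $[\Phi(x)]_{12}+\langle\mathbf e_1\rangle$ for every configuration. Its dimension is 1 when $\Phi(x)=0$, and is 2 generically. ∎

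## 5. Hypergraphs

Now let $k\ge3$. We show that all three types can evaluate terms.

Partition $V$ into classes $O,A_1,\dots,A_r$, each of size at least $d$. Let $\pi:V\to\{0,\dots,r\}$ be the class map, with $\pi(O)=0$. Let $X_0$ consist of the $k$-sets that meet some class at least twice.

Let $u$ be an alternating $M$-valued function on $(k-1)$-tuples from $\{1,\dots,r\}$. Extend it by zero to tuples containing $0$. Its pullback by $\pi$ defines the strain
$$s_u(\sigma)=\langle\delta u(\pi\sigma),w_\sigma\rangle.$$
This strain vanishes on $X_0$, because $\delta u$ is alternating. Note that $\delta u(0,I)=u(I)$.

**Lemma 5.** The map $u\mapsto s_u$ is an isomorphism onto the space of strains vanishing on $X_0$.

*Proof.* It is injective by Lemma 1(4). It remains to bound the dimension of the target by $\binom r{k-1}\dim M$.

Number the vertices of each class $1,2,\dots$, and let the *weight* of a set be the sum of its numbers. Exactly $\binom r{k-1}\binom{d+k-1}k$ of the $k$-sets outside $X_0$ meet $O$ and have weight at most $d+k-1$. Suppose a strain $s$ vanishes on these sets and on $X_0$. We show that $s=0$.

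Let $\sigma\notin X_0$ meet $O$ and have weight at least $d+k$. For each vertex of $\sigma$, take the initial segment of its class ending at that vertex. The union of these segments contains a $(d+k)$-set $U\supset\sigma$. Every other $k$-subset of $U$ either lies in $X_0$, or meets $O$ and has smaller weight. Lemma 1(2) and induction on the weight give $s(\sigma)=0$.

If $\sigma$ misses $O$, apply Lemma 1(2) to $\sigma$ together with $d$ vertices of $O$. ∎

**Proposition 6.** Let $|O|\ge d$, and let $t$ be a term on $O$ with $p$ plus signs. Interpret each leaf $T$ as $M(T)$. There is a $k$-uniform hypergraph $X_t$ on $n_t=|O|+d(p+k-1)$ vertices such that, for every configuration of every type,
$$\operatorname{rank}X_t=\binom{n_t}k-\binom{n_t-d}k-\dim\operatorname{Sol}t.$$

*Proof.* Take $r=p+k-1$ classes $A_i$ of size $d$. By Lemmas 5 and 1(4), we can impose each of the following conditions on $u$ by adding $k$-sets to $X_0$.

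- To impose $u(I)=0$, add all transversals of $O$ and the $A_i$, $i\in I$.
- To impose $u(I)\in M(T)$, add all transversals of $T$ and the $A_i$, $i\in I$.
- To impose $\delta u(I')=0$, where $|I'|=k$, add all transversals of the $A_i$, $i\in I'$.

Reserve a tuple $J$ of $k-3$ indices other than $1$ and $2$, and write $u_{ij}=u(J,i,j)$. Attach $t$ to the pair $(1,2)$ by the following rules.

- To attach a leaf $T$ to $(i,j)$, impose $u_{ij}\in M(T)$.
- To attach $t'\cap t''$ to $(i,j)$, attach both terms to $(i,j)$.
- To attach $t'+t''$ to $(i,j)$, take an unused index $l$ and impose $\delta u(J,i,l,j)=0$. Then attach $t'$ to $(i,l)$ and $t''$ to $(l,j)$.

Finally, impose $u(I)=0$ unless $I$ consists of $J$ and a pair used above.

The condition for a sum now reads $u_{ij}=u_{il}+u_{lj}$, since the terms omitting an index of $J$ vanish. So the admissible $u$ form $\operatorname{Sol}t$, with output $u_{12}$. Lemma 1(3) gives the formula. ∎

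### Three tests

Let $k,d\ge3$ and $O=B\sqcup U\sqcup\{1,\dots,6\}$. The sizes of $B$ and $U$ depend on the test. Write $[v]$ and $[v,v']$ for the leaves $B\cup\{v\}$ and $B\cup\{v,v'\}$. Put
$$K=\sum_{v\in U}[v],\qquad Q=M(B)/\operatorname{val}K.$$

In each test, the two arguments of every $\cap$ except the outermost will sum to $M(B)$. Let $\varepsilon$ be the codimension in $M(B)$ of the sum of the two arguments of the outermost $\cap$. By (1), (2) and Proposition 6,
$$\operatorname{rank}X_t=\rho-\varepsilon,\tag{4}$$
where $\rho$ depends only on $k$, $d$ and the test.

**Test H.** Take $|B|=d-2$, $|U|=k-2$, and
$$t=\big((S_1\cap S_4)+(S_2\cap S_5)\big)\cap(S_3\cap S_6),\qquad S_i=K+[i]+[i+1].$$
By (1), $M(B)$ has dimension $k+1$, and the one-dimensional subspaces $M(B\cup v)$ are as follows.

- In type H they are spanned by $k$-th powers of pairwise independent vectors of the plane $a_B^\perp$. So they are distinct points of a rational normal curve.
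- In type R they are spanned by the $a_v$ modulo the vectors of $B$.
- In type C they are spanned by the $a_v$.

Thus $[1],\dots,[6]$ give six points in general position in the projective plane of $Q$. The $S_i$ give the sides of their hexagon, and opposite sides span $Q$. We have $\varepsilon=1$ if the Pascal points are collinear, and $\varepsilon=0$ otherwise.

So $\varepsilon=1$ always in type H. In types R and C, $\varepsilon=1$ is the conic condition with centre $B\cup U$ and $U$, respectively.

**The quotient in the other two tests.** Take $|B|=d-3$ and $|U|=k-j$, with $j\in\{1,2\}$. Then $Q$ and the image of $[v,v']$ are as follows.

| type | $Q$ | image of $[v,v']$ |
|---|---|---|
| H | $\mathrm{Sym}^j\bar E^*$, where $\bar E=E/\langle a_B\rangle\cong\mathbb R^3$ | $\langle h_{vv'}^{\,j}\rangle$ |
| R | $\Lambda^2\bar E$, where $\bar E=E/\langle a_{B\cup U}\rangle\cong\mathbb R^{j+2}$ | $\langle\bar a_v\wedge\bar a_{v'}\rangle$ |
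| C | $\mathrm{Sym}^2\bar E$, where $\bar E=E/\langle a_U\rangle\cong\mathbb R^{j+1}$ | $\langle\bar a_v\bar a_{v'}\rangle$ |

Here $h_{vv'}$ is a nonzero linear form vanishing at $\bar a_v$ and $\bar a_{v'}$.

The last two rows follow directly from (1). For the first, the annihilator of $\operatorname{val}K$ in $\mathrm{Sym}^k\bar E$ is
$$\bigcap_{x\in U}\bar a_x\,\mathrm{Sym}^{k-1}\bar E=\Big(\prod_{x\in U}\bar a_x\Big)\mathrm{Sym}^j\bar E.$$
On this space $h_{vv'}^k$ acts as $\prod_{x\in U}h_{vv'}(\bar a_x)$ times $h_{vv'}^j$. The scalar is nonzero by general position.

**Test C.** Take $j=1$ and
$$t=(N_1\cap N_2)\cap N_3,\qquad N_i=K+[i,i+1]+[i+3,i+4].$$
In each type, $Q$ is the space of linear forms on a projective plane containing a hexagon, and $[i,i+1]$ gives the equation of its $i$-th side. In types H and R the hexagon is $\bar a_1,\dots,\bar a_6$. In type C its vertices are $r_1^2,\dots,r_6^2$, where $r_i\in\bar E^*$ spans the annihilator of $\bar a_i$. These six squares lie on a conic.

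As in (3), $N_i$ gives the forms vanishing at $P_i$. So $N_1$ and $N_2$ span $Q$. Again $\varepsilon=1$ if the Pascal points are collinear, and $\varepsilon=0$ otherwise.

So $\varepsilon=1$ always in type C. In types H and R, $\varepsilon=1$ is the conic condition with centre $B$ and $B\cup U$, respectively.

**Test R.** Take $j=2$ and
$$t=\big(K+[1,2]+[1,3]+[2,3]\big)\cap\big([4,5]+[4,6]+[5,6]\big).$$
Now $\dim Q=6$, and $\varepsilon$ is the codimension in $Q$ of the span of the six displayed pairs.

- In type R the two triangles span $\Lambda^2F$ and $\Lambda^2F'$, for distinct hyperplanes $F,F'$ of $\mathbb R^4$. These spaces meet in the line $\Lambda^2(F\cap F')$. So $\varepsilon=1$ always.
- In type H the six $h_{vv'}$ are the vertices of two triangles in the dual plane. For generic $a$ they are six generic points, which lie on no conic. Their squares are independent, so $\varepsilon=0$.
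- In type C take $\bar a_1,\bar a_2,\bar a_3$ as a basis, and let $(x_{vi})$ be the coordinate matrix of $\bar a_4,\bar a_5,\bar a_6$. Modulo the first three products, the last three have determinant $\pm(\prod x_{vi})\det(1/x_{vi})$. So $\varepsilon=0$ for generic $a$.

The table records when $\varepsilon=1$.

| | type H | type R | type C |
|---|---|---|---|
| Test H | always | conic condition | conic condition |
| Test R | not for generic $a$ | always | not for generic $a$ |
| Test C | conic condition | conic condition | always |

Every test has $|O|\le d+k+2$ and $p\le6k-5$, so it uses at most $8kd$ vertices. The rank of $X_t$ does not change when unused vertices are added to $V$.

**Proof of Theorem C.** For generic configurations, each test has $\varepsilon=1$ in its own type and $\varepsilon=0$ in the other two. Apply (4). ∎

**Proof of Theorem A(2) for $k\ge3$.** Since $n\ge8kd$, a test can be run with any choice of $B$, $U$ and six further vertices. By (4), two configurations with the same matroid have the same $\varepsilon$ for every such choice.

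- If the types are H and C, Tests H and C give all conic conditions for both configurations.
- If the types are H and R, Test H gives them for the configuration of type R. Test C then transfers them to the one of type H.
- If the types are C and R, Test C gives them for the configuration of type R. Test H then transfers them to the one of type C.

In each case Lemma 2 finishes the proof. ∎

## 6. Algebraic shifting

We recall the definitions from [MH, §1], working over $\mathbb R$. Let $I_\Delta$ be the Stanley–Reisner ideal of $\Delta$ and $J_\Delta$ its exterior face ideal. Generic initial ideals are taken in the reverse lexicographic order.

Exterior shifting is defined by $J_{\Delta^e}=\operatorname{gin}J_\Delta$. The ideal $I_{\Delta^s}$ is generated by the monomials $x_{i_1}x_{i_2+1}\cdots x_{i_j+j-1}$, where $x_{i_1}\cdots x_{i_j}$, with $i_1\le\dots\le i_j$, runs over the minimal generators of $\operatorname{gin}I_\Delta$.

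Both $I_{\Delta^s}$ and $I_{\Delta^e}$ are squarefree strongly stable. For such an ideal $I$, [AHH98] gives
$$\beta_{i,i+j}(I)=\sum_g\binom{\max(g)-j}{i}.\tag{5}$$
The sum is over the minimal monomial generators $g$ of degree $j$, and $\max(g)$ is the largest index of a variable in $g$.

In either algebra, the initial monomial of a form involves one of the last $c$ variables exactly when the form lies in the ideal of those variables. Hence:

$(*)$ $\operatorname{gin}I$ contains a cubic monomial involving one of the last $c$ variables if and only if $I$ contains a nonzero cubic lying in the ideal of $c$ generic linear forms.

**Proof of Theorem D.** Let $X=X_t$ be the hypergraph of Test R with $k=d=3$. Here $|O|=7$ and $p=5$, so $X$ has 28 vertices. We have $B=\emptyset$ and $\dim M=10$, and the dimensions of the leaves sum to $4+6=10$. By (2), $\dim\operatorname{Sol}t=\varepsilon$. So for generic configurations, a nonzero strain vanishes on $X$ in type R, while none does in type H.

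Let $\Delta$ consist of $X$ and all sets of at most two vertices. Its face ideals contain nothing of degree below 3. Their cubic parts are spanned by the triples outside $X$.

*Symmetric shifting.* Take generic $a_v\in\mathbb R^5$ and a nonzero strain $s(\sigma)=\langle\delta\mu(\sigma),w_\sigma\rangle$ of type R vanishing on $X$. The five coordinates of $\theta=\sum_va_vx_v$ are generic linear forms. Expanding gives
$$\sum_{u<v}x_ux_v\,\langle\mu(u,v),\theta\wedge a_u\wedge a_v\rangle=\sum_\sigma s(\sigma)x_\sigma.$$
This is a nonzero cubic of $I_\Delta$ in the ideal of those five forms. By $(*)$, $\operatorname{gin}I_\Delta$ has a cubic generator with largest index at least 24. So $I_{\Delta^s}$ has one with largest index at least 26. By (5), $\beta_{23,26}(I_{\Delta^s})>0$.

*Exterior shifting.* Take generic $a_v\in\mathbb R^3$. Let $\theta_1,\theta_2,\theta_3$ be the coordinates of $\sum_va_ve_v$, where the $e_v$ generate the exterior algebra. Suppose that
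$$\sum_\sigma s(\sigma)e_\sigma=\sum_{i=1}^3\theta_i\wedge\eta_i\in J_\Delta,\qquad\eta_i=\sum_{u<v}\eta_i(u,v)\,e_u\wedge e_v.$$
Multiplication by $a_ua_v$ is injective on $E=\mathbb R^3$. So in type H we can choose $\mu(u,v)\in M$ with
$$\langle\mu(u,v),a_ua_v\,y\rangle=\sum_i\eta_i(u,v)y_i\qquad\text{for all }y\in E.$$
Comparing coefficients gives $s(\sigma)=\langle\delta\mu(\sigma),w_\sigma\rangle$. Thus $s$ is a strain of type H vanishing on $X$, and so $s=0$.

By $(*)$, every cubic generator of $I_{\Delta^e}$ has largest index at most 25. By (5), $\beta_{23,26}(I_{\Delta^e})=0$. ∎
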